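\documentclass[reqno]{amsart}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\SH{\mathbf{SH}}
\newcommand\B{\mathbf B}
\newcommand\hol{\mathrm{hol}}
\newcommand\Fin{\mathrm{HolStk}^{\mathrm{fin}}}
\newcommand\Sm{\mathrm{Sm}}
\newcommand\Sub{\mathrm{Sub}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\pt{\mathrm{pt}}
\newcommand\git{/\!\!/}
\DeclareMathOperator\Psh{Psh}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\cofib{cofib}

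\title[The Localization Theorem with Arbitrary Stabilizers]{The Localization Theorem for Complex Analytic Stacks with Arbitrary Stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Magen proved the Morel-Voevodsky localization theorem for complex analytic stacks that are locally quotients by finite groups. We extend his motivic homotopy theory from these stacks to all complex analytic Artin stacks, and prove the localization theorem there, unstably and stably, with no condition on stabilizers and no quotient presentation. The extension uses a topology that is in general finer than the analytic Nisnevich topology. Some change is unavoidable: with the original definitions, we show that the theorem is false for a smooth algebraic quotient stack all of whose stabilizers are reductive.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

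A motivic spectrum is glued from its restrictions to a closed subspace and to the open complement. For schemes, this goes back to \cite[Theorem 3.2.21]{MV}:

\begin{thm*}[Morel-Voevodsky]
If $i:Z\to S$ is a closed immersion of Noetherian schemes and $j$ is the inclusion of its complement, then $i_*$ is fully faithful and $j_!j^*F\to F\to i_*i^*F$ is exact for every $F\in\SH(S)$.
\end{thm*}

Magen \cite{Loc} proved an analog in complex analytic geometry. He attaches a motivic homotopy category $H^\hol(S)$ to every stack $S$. On the category $\Fin$ of stacks that are Nisnevich-locally quotients of complex spaces by \emph{finite} groups, he proves localization for $H^\hol$ and for its stabilization $\SH^\hol$. This is the geometric input to the six operations of \cite{6FF}. In \cite[\S5.3]{Loc} he names reductive stabilizers as the next goal.

We remove the hypothesis on $S$ altogether. Call a submersion of stacks \emph{admissible} if its relative stabilizers are torsion-free. Call a family of admissible maps to $X$ a \emph{$\rho$-cover} if every map $\B G\to X$ with $G$ reductive lifts to a member of the family. Let $H^\rho(S)$ be the category of $\C$-invariant $\rho$-hypersheaves on the admissible maps to $S$, and let $\SH^\rho$ be obtained by inverting Thom spaces.

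\begin{thmX}[Localization for all complex analytic stacks]\label{thmA}
Let $i:Z\to S$ be any embedding of complex analytic Artin stacks, with open complement $j:U\to S$.
\begin{enumerate}
\item The functor $i_*:H^\rho(Z)\to H^\rho(S)$ is fully faithful, and for every $F\in H^\rho(S)$ the gluing map
\[ \Theta(F):F\amalg_{F\times U}U\to i_*i^*F \]
is invertible.
\item For every $F\in\SH^\rho(S)$ the triangle $j_!j^*F\to F\to i_*i^*F$ is exact, and
\[ \SH^\rho(Z)\xrightarrow{i_*}\SH^\rho(S)\xrightarrow{j^*}\SH^\rho(U) \]
is a fibre sequence.
\item On $\Fin$ we have $H^\rho\simeq H^\hol$ and $\SH^\rho\simeq\SH^\hol$.
\end{enumerate}
\end{thmX}

By (3), this contains the main theorem of \cite{Loc}. It also says something about $H^\hol$ itself. Call $S$ \emph{locally linear} if it has a $\rho$-cover by representable submersions from stacks $M/\GL_n$, with $M$ a complex space. Examples are the objects of $\Fin$, quotients of complex spaces by closed complex subgroups of $\GL_n$, and, by \cite{AHR}, analytifications of finite type algebraic stacks with affine diagonal. A \emph{model} is a quotient $W/G$, where $G$ is reductive and $W$ is a closed invariant subspace of a saturated open subset of a $G$-module (Definition \ref{defn:model}).

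\begin{thmX}[Gluing for $H^\hol$ on models]\label{thmB}
Let $S$ be locally linear. Then $H^\hol(S)\to H^\rho(S)$ is a localization, and it does not change the value of a sheaf on any representable submersion $T\to S$ from a model. For every embedding $Z\to S$ and every $F\in H^\hol(S)$, the gluing map $\Theta(F)$ formed in $H^\hol(S)$ is invertible on all such $T$.
\end{thmX}

One would like $\Theta(F)$ to be invertible outright. This is false, even for reductive stabilizers:

\begin{thmX}[Failure of localization for $H^\hol$]\label{thmC}
Let $n\geq13$, let $\GL_n$ act on $\C$ through the determinant, and let $i$ be the inclusion of $Z=\B\GL_n$ in $S=\C/\GL_n$. There is a pointed object $F\not\simeq\pt$ of $H^\hol(S)$ with $i^*F\simeq\pt$ and $j^*F\simeq\pt$. Moreover, $F$ has nonzero image in a stable pullback formalism under $H^\hol$, defined on all stacks, in which all Thom spaces are invertible.
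\end{thmX}

So localization fails for $H^\hol$ over this stack, and it fails for any stabilization with the universal property that defines $\SH^\hol$. We do not determine exactly which stacks satisfy localization for $H^\hol$. In particular, we leave this open for quotients by $\C^*$.

The closest earlier results, apart from \cite{Loc}, are the following:
\begin{enumerate}
\item Hoyois \cite{Hoy} proves localization for algebraic quotient stacks by linearly reductive groups, and Khan and Ravi \cite{KR} extend this to scalloped stacks.
\item Cnossen \cite{Cno} proves it for separated differentiable stacks, whose stabilizers are compact.
\item The local structure results behind such theorems are the slice theorems of Luna \cite{Lun}, Snow \cite{Sno}, and Alper, Hall and Rydh \cite{AHR}. An analytic version of the last one is asked for in \cite{Doa}, where the question is attributed to Rydh. We prove the submersive version that we need.
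\end{enumerate}

\subsection{Outline}
Section \ref{S:prelim} fixes the language. Section \ref{S:local} contains the geometry: every map $\B G\to X$ extends to a submersion from a model, and over a model, submersions can be linearized along partial sections. Section \ref{S:gluing} proves Theorems \ref{thmA} and \ref{thmB}. Its formal part follows the strategy of \cite{MV}, as developed in \cite{Hoy,Kha,Loc}: pass to the fibres of the gluing map, move to a vector bundle through \'etale neighbourhoods, and contract by scaling.

Section \ref{S:failure} proves Theorem \ref{thmC} and is independent of Sections \ref{S:local} and \ref{S:gluing}. The source of the failure is that a stack with reductive stabilizers receives representable submersions from stacks with wild discrete stabilizers. A suitable discrete group is constructed in Appendix \ref{S:group}.

\subsection{Notations and Conventions}
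\begin{enumerate}
\item Categories are $\infty$-categories \cite{HTT,HA}, and presheaves take values in spaces. An object and the presheaf it represents have the same name.
\item Complex spaces are Hausdorff and second countable, and need not be reduced. \emph{Representable} means representable by complex spaces. An \emph{embedding} is a representable closed embedding.
\item A \emph{(complex analytic Artin) stack} is a sheaf of groupoids on complex spaces that has an atlas, that is, a jointly surjective family of representable submersions from complex spaces.\footnote{To make our sites small, we bound the size of atlases by an arbitrary fixed infinite cardinal.} Stacks have representable diagonals and are closed under fibre products. A map of stacks is a \emph{submersion} if its restrictions to an atlas of the source are.
\item Quotients $X/G$ are quotient stacks. For $X$ over $S$ we put $X_Z=X\times_SZ$.
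\item A \emph{reductive} group $G$ is the complexification of a compact Lie group $K$, possibly disconnected. Its modules are finite dimensional.
\end{enumerate}

\section{Preliminaries}\label{S:prelim}

\subsection{Pullback Formalisms}
Fix a class of maps that contains the equivalences and is stable under composition and base change. A \emph{pullback formalism} \cite{Fund} is a presheaf $D$ of presentably symmetric monoidal categories such that, for $f$ in the class, $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula. Morphisms must commute with the $f_\sharp$. For an open embedding, $j_!$ means $j_\sharp$. We use \cite[Theorem 2.4.3]{Fund}:

\begin{thm}\label{thm:descent}
Let $D\to D'$ be a morphism of pullback formalisms, and let $\{X_a\to X\}$ be maps in the class such that the functors $D(X)\to D(X_a)$ are jointly conservative. Then $D'$ has \v Cech descent along this family.
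\end{thm}

Let $\Sm_S$ be the category of representable submersions to $S$. The \emph{analytic Nisnevich topology} is generated by open covers and by pairs $\{U,X'\to X\}$, where $U$ is open and $X'\to X$ is a representable local biholomorphism that is invertible away from $U$. The category $H^\hol(S)$ consists of the Nisnevich sheaves on $\Sm_S$ that invert vector bundle torsors. Among pullback formalisms for representable submersions, $H^\hol$ is initial with the properties that Nisnevich descent holds and that pullback along vector bundle torsors is fully faithful \cite[Corollary 3.2.6]{Fund}.

On the reduced objects of $\Fin$, $\SH^\hol$ is the initial pointed pullback formalism under $H^\hol$ in which the Thom spaces $E/(E\setminus0)$ of vector bundles are invertible \cite[Theorem 5.3.10]{Fund}. On the other objects, $\SH^\hol(S)=\SH^\hol(S_{\mathrm{red}})$ \cite[\S5.3]{Loc}.

\subsection{Models}
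Let $G$ be reductive, let $V$ be a $G$-module with a $K$-invariant Hermitian norm, and let $\pi:V\to V\git G$ be the invariant-theoretic quotient, with its classical topology.

\begin{defn}\label{defn:model}
A \emph{model} is a stack $T=W/G$, where $O\subseteq V\git G$ is open and $W\subseteq\pi^{-1}(O)$ is an invariant closed complex subspace. We write $T|_{O'}$ for its restriction to an open $O'\subseteq O$. The model is \emph{centred} if $0\in W$. Its \emph{centre} is then $\B G\to T$, and its \emph{shrinkings} are the $T|_{O'}$ with $\pi(0)\in O'$.
\end{defn}

Closed substacks of models, and products of models with $\C$, are models. We use three standard facts \cite{KN,Lun,Sch}:
\begin{itemize}
\item[(G1)] Every open substack of a centred model that contains the centre contains a shrinking.
\item[(G2)] (Luna's slice theorem for $V$.) Every $o\in O$ has a neighbourhood $O'$ such that $T|_{O'}$ is either empty or isomorphic to a centred model whose shrinkings are the restrictions to neighbourhoods of $o$.
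\item[(G3)] For $v\in V$, the function $Kg\mapsto|gv|^2$ is geodesically convex on the Hadamard manifold $K\backslash G$.
\end{itemize}

\begin{defn}
A map of stacks is \emph{torsion-free} if the kernels of the induced maps on stabilizers are torsion-free. It is \emph{admissible} if it is also a submersion.
\end{defn}

Representable maps are torsion-free. Both classes are stable under composition and base change, and if $gf$ is torsion-free then so is $f$.

\begin{lem}\label{lem:factor}
If $G$ is reductive, every map $\B G\to X$ factors through a torsion-free map $\B G'\to X$ with $G'$ reductive.
\end{lem}
\begin{proof}
Let $K_0$ be the kernel of the map from $K$ to the stabilizer, and let $G'$ be the complexification of $K/K_0$. Every element of finite order in $G'$ is conjugate into $K/K_0$, which injects into the stabilizer.
\end{proof}

\section{Local Structure of Complex Analytic Stacks}\label{S:local}

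Throughout this section $G$ is reductive. We will prove the following three statements.

\begin{prp}\label{prp:chart}
Every map $x:\B G\to X$ to a stack is the restriction to the centre of a submersion $W/G\to X$ from a centred model. If $x$ is torsion-free, this submersion can be chosen admissible.
\end{prp}

\begin{prp}\label{prp:hensel}
Let $T=W/G$ be a centred model and $T'\subseteq T$ a closed substack containing the centre. Let $X\to T$ be a submersion and $t:T'\to X$ a map over $T$. After shrinking $T$, there are a $G$-module $E$, a shrinking $N$ of the centred model $(W\times E)/G$ that contains the zero section, and a representable submersion $e:N\to X$ over $T$ with $e\circ0|_{T'}\simeq t$. In particular, $t$ extends to a section. If $X\to T$ is representable, $e$ can be chosen to be a local biholomorphism.
\end{prp}

\begin{cor}\label{cor:torsor}
Let $T=W/G$ be a centred model and $G'$ a complex Lie group. After shrinking, a map $T\to\B G'$ is induced by the homomorphism $G\to G'$ that it defines at the centre. If $G'=\GL_n$ and the map is torsion-free, this homomorphism is a closed embedding, and so the map is representable.
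\end{cor}

\subsection{Complexifying Compact Group Actions}
The next lemma is a groupoid version of Heinzner's orbit-convexity argument \cite{Hei}.

\begin{lem}\label{lem:complexify}\hfill
\begin{enumerate}
\item Every $K$-invariant germ of a complex subspace of $(V,0)$ is the germ of $W$ for some centred model $W/G$.
\item Let $W/G$ be a centred model, $B$ a small ball about $0$, $W_B=W\cap B$, and
\[ \Omega=\{(g,w)\in G\times W_B: gw\in W_B\}. \]
Let $R\rightrightarrows M$ be a groupoid in complex spaces. Suppose that $p:W_B\to M$ and $a:K\times W_B\to R$ form a morphism of groupoids that is holomorphic on $W_B$ and depends continuously on $k\in K$. Then it extends to a holomorphic morphism $\Omega\to R$.
\item A $K$-equivariant holomorphic germ from $(W,0)$ to a complex $G$-space extends, after shrinking, to a $G$-equivariant map on $W$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $I\subseteq\mathfrak m\subseteq\mathcal O_{V,0}$ be the ideal. Choose a linear section of $I\to I/\mathfrak mI$ with values in the functions holomorphic on a ball $B$, and average it over $K$. This gives a $K$-equivariant map $f:B\to(I/\mathfrak mI)^*$ whose components generate $I$. Its homogeneous terms are $G$-equivariant, so $f(gv)=gf(v)$ whenever $v,gv\in B$. Hence $f$ extends equivariantly to $GB$. Take its zero locus and apply (G1).

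(2) The group $K$ acts on the complex space of pairs $(w,r)$, where $r\in R$ has target $p(w)$, by $k(w,r)=(kw,a(k,w)r)$. A continuous action of a Lie group on a complex space by automorphisms is real analytic \cite{Kau}, \cite[Chapter 1]{Akh}. So $a$ extends holomorphically to a neighbourhood of $K\times W_B$ in $\Omega$. Since $K$ is maximally totally real in $G$, the extension is still an arrow from $p(w)$ to $p(gw)$, and
\begin{equation}\label{eq:cocycle}
a(gg',w)=a(g,g'w)\,a(g',w)
\end{equation}
holds near $K\times K\times W_B$.

Fix $(g,w)\in\Omega$ and put $\Omega_w=\{g'\in G:g'w\in B\}$. By (G3), $K\backslash\Omega_w$ is convex, so $\Omega_w$ deformation retracts onto $K$. Choose a path in $\Omega_w$ from a point of $K$ to $g$, with a fine subdivision $g_0,\dots,g_m=g$, and form the germ at $w$
\[ a_g=a(g_mg_{m-1}^{-1},g_{m-1}\,\cdot)\cdots a(g_1g_0^{-1},g_0\,\cdot)\,a(g_0,\cdot). \]
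By \eqref{eq:cocycle} and compactness, $a_g$ is unchanged by refining the subdivision, and by homotopies in which the initial point stays in $K$. So it depends only on $(g,w)$.

For $k\in K$ and $\epsilon$ near $1$, \eqref{eq:cocycle} gives $a(k\epsilon k^{-1},k\,\cdot)a(k,\cdot)=a(k,\epsilon\,\cdot)a(\epsilon,\cdot)$. Translating the path by $k$, we get $a_{kg}=a(k,g\,\cdot)a_g$. Concatenating paths then gives \eqref{eq:cocycle} for all composable arrows. Finally, one path serves for all points near $w$. So $(\epsilon g,w')\mapsto a(\epsilon,gw')a_g(w')$ is holomorphic near $(g,w)$ and has the germs just defined on each slice $\{\epsilon g\}\times W_B$. As $G$ is reduced, these local maps glue.

(3) Apply (2) to the action groupoid, with $a(k,w)=(k,p(w))$. The product formula gives $a(g,w)=(g,p(w))$, so $p(gw)=gp(w)$ on $\Omega$. Thus $p$ extends to $GW_B$, and (G1) applies.
\end{proof}

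\subsection{Charts}
The group $K$ need not act on a given atlas of $X$. It does act, by translation, on the space of $K$-indexed families of arrows with a common source. We linearize this action by Cartan's averaging and then cut it down to finite dimension.

\begin{proof}[Proof of Proposition \ref{prp:chart}]
Choose a submersion $M\to X$ from a complex space, with a point $u$ over the image of $x$. Let $R=M\times_XM$, with source map $\mathsf s$. Then $x$ gives a homomorphism $\iota:K\to R$ into the stabilizer of $u$. Embed the germ $(M,u)$ in its Zariski tangent space $(\C^d,0)$.

\emph{Step 1: coordinates.} For $l\in K$, let $A_l$ be the tangent space at $\iota(l)$ of the manifold $\mathsf s^{-1}(u)$. Choose holomorphic germs $c_l:(R,\iota(l))\to(A_l,0)$, continuous in $l$, whose differentials are the identity on $A_l$, and such that $c_1$ vanishes on the identity arrows. Locally in $l$ we get such germs from fixed fibre coordinates for $\mathsf s$ by an affine change, and we patch them by a partition of unity on $K$. Then $(\mathsf s,c_l)$ identifies $(R,\iota(l))$ with $(M\times A_l,(u,0))$. Let $\mathbb E$ be the Banach space of continuous sections of the bundle $(A_l)_l$ that vanish at $l=1$, and let $\mathbb T=\C^d\oplus\mathbb E$.

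\emph{Step 2: the action.} Let $C$ be a local Artinian $\C$-algebra with residue field $\C$ and maximal ideal $\mathfrak n$. Let $\mathcal W(C)$ be the set of continuous families $\gamma=(\gamma_l)_{l\in K}$ of $C$-points of $R$ with a common source, such that $\gamma_l$ is supported at $\iota(l)$ and $\gamma_1$ is an identity. Step 1 identifies $\mathcal W(C)$ with the set of elements of $\mathbb T\otimes\mathfrak n$ whose first component lies in $M$. In particular $\mathcal W(\C[\epsilon]/\epsilon^2)=\mathbb T$. The formula
\[ (k\gamma)_l=\gamma_{lk}\gamma_k^{-1} \]
defines an action of $K$ on $\mathcal W(C)$. The arrow $\gamma_k$ goes from the source of $\gamma$ to the source of $k\gamma$, and
\begin{equation}\label{eq:regular}
(k\gamma)_{k'}\,\gamma_k=\gamma_{k'k}.
\end{equation}

\emph{Step 3: linearization.} In our coordinates, the target map near $\iota(k)$ and the division map near $(\iota(lk),\iota(k))$ are holomorphic germs
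\[ M\times A_k\to\C^d,\qquad M\times A_{lk}\times A_k\to A_l. \]
Extend them from $M$ to $\C^d$, continuously in $(k,l)$. To do this locally in $(k,l)$, extend the finitely many fixed maps from which they are built and use the inverse function theorem with parameters. Then patch by a partition of unity. Substitute sections into these extensions, and compose with a bounded projection from all continuous sections onto $\mathbb E$. We obtain holomorphic maps $\alpha_k$ from a fixed ball of $\mathbb T$ to $\mathbb T$. They fix $0$, are uniformly bounded and pointwise continuous in $k$, and induce the action on every $\mathcal W(C)$.

Taking $C=\C[\epsilon]/\epsilon^2$ shows that $\lambda_k=d_0\alpha_k$ is a strongly continuous representation of $K$. Put
\[ \phi=\int_K\lambda_k^{-1}\circ\alpha_k\,dk. \]
Then $d_0\phi=\mathrm{id}$, so $\phi$ is biholomorphic near $0$. By invariance of Haar measure, $\phi(k\gamma)=\lambda_k\phi(\gamma)$ for $\gamma\in\mathcal W(C)$.

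\emph{Step 4: the chart.} By the Peter-Weyl theorem, there is a finite dimensional $K$-invariant subspace $V\subseteq\mathbb T$ that surjects onto $\C^d$. It is a $G$-module. The first component of $\phi^{-1}$ is a submersion $(V,0)\to(\C^d,0)$. Let $p:(W,0)\to(M,u)$ be its base change. The $C$-points of $(W,0)$ are the $\phi(\gamma)$ that lie in $V\otimes\mathfrak n$. So $(W,0)$ is $K$-invariant by Krull's intersection theorem, and comes from a centred model by Lemma \ref{lem:complexify}(1).

Let $a(k,w)$ be the arrow with source $p(w)$ whose $c_k$-coordinate is the value at $k$ of the $\mathbb E$-component of $\phi^{-1}(w)$. On $C$-points, $a(k,\phi(\gamma))=\gamma_k$. By Step 2 and \eqref{eq:regular}, the identities that make $(p,a)$ a morphism of groupoids hold as germs at $0$. They hold on a ball $B$ independent of the group elements, because any family of holomorphic functions on a fixed ball generates a coherent ideal.

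The groupoid $\Omega$ presents the open substack $GW_B/G$. So Lemma \ref{lem:complexify}(2) gives a map $GW_B/G\to X$. It is a submersion because $p$ is, and it restricts to $x$ because $a(k,0)=\iota(k)$. Now apply (G1).

\emph{Step 5: admissibility.} Suppose that $x$ is torsion-free, so that $\iota$ is injective. For $w\in W_B$, consider the subgroup $\{k\in K:kw=w,\ a(k,w)=\mathrm{id}\}$. By compactness, it lies in any given neighbourhood of $1$ once $B$ is small. As $K$ has no small subgroups, we may assume it is trivial for all $w\in W_B$.

Let $g\in G$ have finite order, fix $w\in W_B$, and map to an identity arrow. By (G3) and Cartan's fixed point theorem, $g$ fixes a point $Kh$ of the convex set $\{Kh:|hw|\leq|w|\}$. Then $hgh^{-1}\in K$ belongs to the above subgroup for $hw\in W_B$. Hence $g=1$.
\end{proof}

\subsection{Extending Sections}

\begin{proof}[Proof of Proposition \ref{prp:hensel} and Corollary \ref{cor:torsor}]
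First suppose that $X\to T$ is representable, so that it comes from an equivariant submersion $M\to W$. Write $T'=W'/G$. The point $m=t(0)$ is fixed. Let $E$ be the relative tangent space at $m$, and choose a germ $c:(M,m)\to(E,0)$ whose differential is the identity on $E$. After subtracting an extension of $c\circ t$ from $W'$ to $W$, we have $c\circ t=0$. Both conditions survive averaging over $K$. We get a $K$-equivariant isomorphism $(M,m)\cong(W\times E,0)$ over $W$ that takes $t$ to the zero section.

By Lemma \ref{lem:complexify}(3), its inverse extends to a $G$-equivariant map on a shrinking $N$. Near $0$ this map is a local biholomorphism over $W$ and restricts to $t$. By equivariance and (G1), the same holds everywhere after shrinking $N$. Finally, shrink $T$ so that the zero section lies in $N$.

For the corollary, apply this case to the stack of isomorphisms between the two $G'$-torsors, with $T'$ the centre. The kernel of a homomorphism $G\to\GL_n$ is a reductive algebraic group, so it is trivial if it is torsion-free.

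Now let $X\to T$ be any submersion. By Proposition \ref{prp:chart}, choose a submersion $X'\to X$ from a centred model that extends $t|_{\B G}$. By the corollary, we may assume that $X'\to X\to T\to\B G$ is representable. Then $X'\to X$ and $X'\to T$ are representable. The first case, applied to $X'\times_XT'\to T'$ and the centre, lifts $t$ to $X'$ after shrinking. We conclude by the first case for $X'\to T$.
\end{proof}

\section{Establishing Gluing}\label{S:gluing}

\subsection{The Unstable Homotopy Theory}

\begin{defn}
Let $\Sub_S$ be the full subcategory of stacks over $S$ on the admissible maps, with the topology generated by $\rho$-covers. Let $H^\rho(S)\subseteq\Psh(\Sub_S)$ consist of the hypercomplete sheaves $F$ such that $F(X)\to F(X\times\C)$ is invertible for all $X$. The \emph{stalk} of a presheaf at a centred model $T\in\Sub_S$ is the colimit of its values on the shrinkings of $T$.
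\end{defn}

\begin{lem}\label{lem:stalks}
A map in $\Psh(\Sub_S)$ is inverted by hypersheafification if and only if it is invertible on all stalks.
\end{lem}
\begin{proof}
Stalks preserve colimits and finite limits. They invert covering sieves, because by Proposition \ref{prp:hensel} a $\rho$-cover of a centred model has a section after shrinking. So they are points of the topos, and they invert $\infty$-connective maps.

Conversely, by Lemma \ref{lem:factor} and Proposition \ref{prp:chart}, every stack is covered by admissible maps from centred models, and these still cover after each is shrunk arbitrarily. So a map that is invertible on stalks sheafifies to an effective epimorphism. The same applies to its iterated diagonals, so it is $\infty$-connective.
\end{proof}

\begin{lem}\label{lem:PF}
$H^\rho$ is a pullback formalism on all stacks for the admissible maps. Every pullback formalism under it has $\rho$-descent. The inclusions $\Sm_S\subseteq\Sub_S$ induce a morphism $L:H^\hol\to H^\rho$.
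\end{lem}
\begin{proof}
Base change, composition with an admissible map, and product with an object all preserve $\rho$-covers, their \v Cech nerves, and the projections $X\times\C\to X$. The induced functors on sheaves preserve $\infty$-connective maps. Indeed, every left adjoint between topoi does, since its right adjoint preserves truncated objects. So these functors descend to $H^\rho$, and the axioms can be checked on representables. Pullbacks along a $\rho$-cover are jointly conservative by the sheaf condition, so Theorem \ref{thm:descent} applies.

Nisnevich covers are $\rho$-covers. So is a vector bundle torsor, because an affine action of a reductive group has a fixed point. A torsor is therefore $\rho$-locally a vector bundle, which is contracted by scaling. This gives $L$.
\end{proof}

\subsection{Unstable Gluing}
Fix an embedding $i:Z\to S$ with complement $j:U\to S$. Let $H^\rho_Z(S)\subseteq H^\rho(S)$ consist of the $F$ with $j^*F\simeq\pt$. We will prove:

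\begin{thm}\label{thm:unstable}
The functor $i_*:H^\rho(Z)\to H^\rho_Z(S)$ is an equivalence.
\end{thm}

The reflection of $H^\rho(S)$ onto $H^\rho_Z(S)$ is $F\mapsto F\amalg_{F\times U}U$, so this is Theorem \ref{thmA}(1).

Call a map of presheaves on $\Sub_S$ a \emph{$Z$-equivalence} if it is inverted by the reflection onto $H_Z^\rho(S)$. Call it \emph{universal} if all its base changes are $Z$-equivalences. Since colimits of presheaves are universal, it suffices to test base changes to representables. A \emph{$Z$-stalk} is a stalk at a model whose centre maps into $Z$.

\begin{lem}\label{lem:Zstalk}
A map that is invertible on all $Z$-stalks is a universal $Z$-equivalence.
\end{lem}
\begin{proof}
The hypothesis is stable under base change. For any presheaf $P$, the map $P\to P\amalg_{P\times U}U$ is a $Z$-equivalence. It does not change $Z$-stalks, and by (G1) all other stalks of its target are contractible. Apply Lemma \ref{lem:stalks}.
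\end{proof}

Let $Y\in\Sub_S$, let $X\to Y$ be a submersion, and let $t:Y_Z\to X$ be a map over $Y$. Define a presheaf $\theta(X,t)$ over $Y$ as follows. Its fibre over any map $g:T\to Y$ in $\Sub_S$ is the groupoid of lifts $T\to X$ together with an isomorphism over $Y$ from their restriction to $T_Z$ to $t\circ g_Z$. This construction commutes with base change in $Y$ and with fibre products in $(X,t)$.

\begin{lem}\label{lem:theta}
The map $\theta(X,t)\to Y$ is a universal $Z$-equivalence.
\end{lem}
\begin{proof}
Let $e:(X',t')\to(X,t)$ be a submersion over $Y$. Then $\theta(e)$ is surjective on $\pi_0$ of $Z$-stalks: given an element of $\theta(X,t)(T)$, apply Proposition \ref{prp:hensel} to $X'\times_XT\to T$ and the closed substack $T_Z$. If $e$ is a representable local biholomorphism, two lifts that agree on $T_Z$ agree on an open substack. So in that case $\theta(e)$ is invertible on $Z$-stalks, by (G1).

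Let $\mathcal R\subseteq Y$ be the sieve of maps $Y'\to Y$ over which the assertion holds. Then it holds over $\mathcal R$. By Lemma \ref{lem:Zstalk}, it suffices to show that $\mathcal R\to Y$ is invertible on $Z$-stalks. So we may assume that $Y$ is a centred model with centre over $Z$, and we may shrink it. Proposition \ref{prp:hensel} then gives
\[ (X,t)\xleftarrow{e}(N,0)\subseteq(E_Y,0), \]
where $N$ is open in a vector bundle $E_Y$ over $Y$.

Scaling is a $\C$-homotopy over $Y$ that contracts $\theta(E_Y,0)$. So the lemma holds for $E_Y$. If $X\to Y$ is representable, then $e$ is a local biholomorphism, and the lemma for $X$ follows from the first paragraph and Lemma \ref{lem:Zstalk}.

In general, let $N_\bullet$ be the \v Cech nerve of $e$. Then $\theta(N_\bullet,0)$ is the \v Cech nerve of $\theta(e)$, so $\varinjlim\theta(N_\bullet,0)\to\theta(X,t)$ is invertible on $Z$-stalks. Each $N_n\to Y$ is a representable submersion, so we conclude by the case already proved.
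\end{proof}

\begin{lem}\label{lem:cons}
The functor $i_*:H^\rho(Z)\to H^\rho(S)$ is conservative.
\end{lem}
\begin{proof}
The $Z$-stalk of $i_*F$ at $T$ is the stalk of $F$ at $T_Z$. By Lemma \ref{lem:stalks}, it suffices to show that the stalk at any centred model $T'\in\Sub_Z$ is a retract of such a stalk.

Extend the torsion-free map $\B G\to T'\to S$ to an admissible map $W/G\to S$ from a centred model. The submersion $T'\times_Z(W/G)_Z\to(W/G)_Z$ has a section over the centre. By Proposition \ref{prp:hensel}, there are a shrinking $T\in\Sub_S$ of some $(W\times E)/G$ and a submersion $T_Z\to T'$ over $Z$ that is the identity on centres. By the same proposition, this submersion has a section preserving the centres after shrinking $T'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
Let $u^*:\Psh(\Sub_Z)\to\Psh(\Sub_S)$ be precomposition with $X\mapsto X_Z$. It preserves limits and colimits, and it restricts to $i_*:H^\rho(Z)\to H^\rho_Z(S)$. It sends stalkwise equivalences to $Z$-equivalences, by Lemma \ref{lem:Zstalk}. It sends $Y\times\C\to Y$ to a $\C$-homotopy equivalence, by scaling. So it commutes with the reflections onto $H^\rho(Z)$ and $H^\rho_Z(S)$, and $i_*:H^\rho(Z)\to H^\rho_Z(S)$ preserves colimits.

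To see that the unit of $i^*\dashv i_*$ is invertible on $H^\rho_Z(S)$, it therefore suffices to show that $X\to u^*(X_Z)$ is a $Z$-equivalence for $X\in\Sub_S$. A map $Y\to u^*(X_Z)$ is a map $t:Y_Z\to X$ over $S$, and the base change along it is $\theta(X\times_SY,t)\to Y$. So this follows from Lemma \ref{lem:theta}. Thus $i^*$ is fully faithful on $H^\rho_Z(S)$. Its right adjoint is conservative by Lemma \ref{lem:cons}, so both are equivalences.
\end{proof}

\subsection{Stabilizing}
A stack may have few vector bundles, so Thom spaces must be inverted locally. Call a stack \emph{framed} if it has a torsion-free map to some $\B\GL_n$. Models are framed, and so is every stack with a torsion-free map to a framed stack. Write $H^\rho_\bullet$ for pointed objects. Let $M(X)$ be the presentably symmetric monoidal category obtained from $H^\rho_\bullet(X)$ by formally inverting the Thom spaces of all vector bundles on $X$ \cite[\S2.1]{Rob}. It is stable, because $\C/\C^*$ is a suspension.

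\begin{prp}\label{prp:stab}
There is an initial pointed pullback formalism $\SH^\rho$ under $H^\rho$ in which all Thom spaces are invertible. It agrees with $M$ on framed stacks. If $X$ is framed and $Y\to X$ is torsion-free, then
\begin{equation}\label{eq:tensor}
M(Y)\simeq H^\rho_\bullet(Y)\otimes_{H^\rho_\bullet(X)}M(X).
\end{equation}
\end{prp}
\begin{proof}
For $Y$ over $\B\GL_n$, put $M'(Y)=H^\rho_\bullet(Y)\otimes_{H^\rho_\bullet(\B\GL_n)}M(\B\GL_n)$. The adjunctions $f_\sharp\dashv f^*$ are linear by the projection formula. So $M'$ is a pullback formalism under $H^\rho$, and it has $\rho$-descent.

Suppose that $Y\to\B\GL_n$ is torsion-free. By Corollary \ref{cor:torsor}, on a small centred model $W/G\in\Sub_Y$ this map comes from an embedding $G\subseteq\GL_n$, and a given vector bundle comes from a $G$-module. Every $G$-module is a summand of a $\GL_n$-module. So every Thom space is locally invertible in $M'(Y)$, hence invertible. Thus $M'(Y)=M(Y)$, which gives \eqref{eq:tensor}.

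By \eqref{eq:tensor}, $M$ is a pullback formalism on framed stacks. Indeed, $f_\sharp$ is obtained by extension of scalars, and by linearity base change can be checked on objects coming from $H^\rho_\bullet$. Every stack has a $\rho$-cover by models. Its \v Cech nerve, and its pullback to any framed stack, consist of framed stacks. So $\rho$-sheaves on all stacks are exactly the right Kan extensions of $\rho$-sheaves on framed stacks. Let $\SH^\rho$ be the extension of $M$. For an admissible map $f:Y\to S$, descent identifies $f^*$ with the limit of the functors $M(X)\to M(Y\times_SX)$ over framed $X\to S$. Their left adjoints satisfy base change, so they assemble to a left adjoint $f_\sharp$ \cite[Corollary 4.7.4.18]{HA}, for which the axioms hold termwise.

Finally, let $D$ be a pointed pullback formalism under $H^\rho$ with invertible Thom spaces. On framed stacks, $H^\rho_\bullet\to D$ factors uniquely through $M$, and the factorization commutes with the $f_\sharp$ by linearity. It extends uniquely to all stacks because $D$ has $\rho$-descent.
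\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(2)]
Consider the idempotent algebra $Q=\cofib(U_+\to S_+)$. By Theorem \ref{thm:unstable}, $i^*$ identifies $H^\rho_\bullet(Z)$ with the pointed objects that vanish on $U$. These are the $Q$-modules in $H^\rho_\bullet(S)$. If $S$ is framed, \eqref{eq:tensor} shows that $i^*$ identifies $\SH^\rho(Z)$ with the $Q$-modules in $\SH^\rho(S)$. The same follows for all $S$ by descent. Hence $i_*$ is fully faithful with image the kernel of $j^*$. The triangle is obtained by tensoring $F$ with $U_+\to S_+\to Q$, so it is exact.
\end{proof}

\subsection{Comparison with the Analytic Nisnevich Theory}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $T\in\Sub_S$ be a centred model. After shrinking, $T\to S$ lifts to one of the representable submersions $M/\GL_n\to S$, by Proposition \ref{prp:hensel}. The resulting map $T\to\B\GL_n$ is torsion-free, so it is representable after shrinking, by Corollary \ref{cor:torsor}. Hence $T\to S$ is representable.

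Thus all stalks factor through the restriction $r:\Psh(\Sub_S)\to\Psh(\Sm_S)$. The left adjoint $r_!$ of $r$ is fully faithful, so the counit $r_!r\to\mathrm{id}$ is invertible on stalks. By Lemma \ref{lem:stalks}, $r$ is fully faithful on hypersheaves. So $L$ is a localization.

Let $F\in H^\hol(S)$, and let $F'$ be the hypersheafification of $r_!F$. Let $T\in\Sm_S$ be a model, with $O$ as in Definition \ref{defn:model}. The maps $F(T|_{O'})\to F'(T|_{O'})$ form a map of sheaves on $O$, which is invertible on stalks by (G2). As $O$ is metrizable of finite dimension, all sheaves on it are hypercomplete \cite[7.2.1.12 and 7.2.3.6]{HTT}. So $F(T)\simeq F'(T)$. The same holds for $T\times\C$. Therefore the map of hypersheaves $F'\to F'(-\times\C)$ is invertible on stalks, and $F'=LF$. This proves that $F(T)\simeq LF(T)$.

The stack $Z$ is also locally linear, and $T_Z$ is a model. So $Li_*\to i_*L$ is invertible on all models in $\Sm_S$, hence invertible. It follows that $L\Theta(F)=\Theta(LF)$, which is invertible by Theorem \ref{thmA}(1). Evaluating on $T$ gives the last assertion.
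\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(3)]
Let $S\in\Fin$. Since $L$ is a localization, it suffices to show that it is conservative. A map inverted by $L$ is invertible on all models in $\Sm_S$. By Cartan's linearization, a quotient of a complex space by a finite group has an open cover by models for finite groups, and every open substack of such a model is again a model. So the map is invertible on all such quotients in $\Sm_S$. Every object of $\Sm_S$ has a Nisnevich cover whose \v Cech nerve consists of such quotients, so the map is invertible.

The reduced objects of $\Fin$ have Nisnevich covers by framed objects. So the last paragraph of the proof of Proposition \ref{prp:stab} applies to this subcategory, and shows that $\SH^\rho$ has the universal property of $\SH^\hol$ there. For the remaining objects, $\SH^\rho(S)\simeq\SH^\rho(S_{\mathrm{red}})$ by Theorem \ref{thmA}(2).
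\end{proof}

\section{Failure of Gluing for the Analytic Nisnevich Theory}\label{S:failure}

Our goal here is Theorem \ref{thmC}. Write $\mu\subseteq\C^*$ for the group of roots of unity of $2$-power order. We fix a group as in the next statement, which is proved in Appendix \ref{S:group}.

\begin{prp}\label{prp:group}
There is a discrete subgroup $\Lambda\subseteq\Sp_6(\C)\times\Sp_6(\C)$ that has a surjection $\chi:\Lambda\to\mu$ and all of whose finite dimensional complex representations are semisimple.
\end{prp}

A fixed point of $\Lambda$ lifts through every Nisnevich cover and every vector bundle torsor. This leads to the following notion.

\begin{defn}
A \emph{tower} is a germ of a complex manifold, with an action of $\Lambda$ by germs of automorphisms, that is obtained from the point in finitely many steps of the form
\[ W\rightsquigarrow W\times(\C^r,0),\qquad\lambda(b,v)=(\lambda b,\ P_\lambda(b)v+Q_\lambda(b)). \]
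Thus each step passes to the germ of an equivariant vector bundle torsor at a fixed point.
\end{defn}

\subsection{A Nonlinear Action}

\begin{prp}\label{prp:action}
There is an action of $\mu$ on $Y=\C\times\C^2$ by polynomial automorphisms, which multiplies the first coordinate $z$ by $\zeta\in\mu$ and is trivial on $\{z=0\}$, with the following property. If $\Lambda$ acts through $\chi$, then no tower has an equivariant map $h$ to $Y$ with $d(z\circ h)\neq0$ at the base point.
\end{prp}

The construction is by successive conjugations, as in \cite{AK}. The obstruction is modelled on proofs that Painlev\'e equations cannot be solved by towers of linear equations \cite{Ume,Cas}.

\begin{proof}
\emph{Step 1: the action.} For each $v\in\{e_1,e_2,e_1+e_2\}\subseteq\C^2$, fix a nonzero linear form $\ell_v$ that kills $v$. Call the vector fields $\ell_v^m\,v$, for $m\geq0$, \emph{shears}. Let $\eta_1,\eta_2,\dots$ be a sequence in which every shear occurs infinitely often. For constants $M_\nu$ to be chosen, put
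\[ \phi_\nu(z,w)=\bigl(z,\ w-2^{-\nu}M_\nu z^{2^\nu}\eta_\nu(w)\bigr),\qquad\Phi_\nu=\phi_\nu\circ\dots\circ\phi_1. \]
These are polynomial automorphisms. Direct calculation gives $\Phi_\nu^*(z\partial_z)=z\partial_z+a_\nu$, where $a_0=0$ and
\[ a_\nu=a_{\nu-1}+M_\nu z^{2^\nu}\Phi_{\nu-1}^*\eta_\nu\in\C[z,w]^2. \]
Choose inductively
\begin{equation}\label{eq:growth}
M_\nu=\nu^{2^\nu}\Bigl(1+\sup_{|z|,|w|\leq\nu}|a_{\nu-1}|\Bigr).
\end{equation}
The rotation $r_\zeta(z,w)=(\zeta z,w)$ commutes with $\phi_\nu$ when $\zeta^{2^\nu}=1$. So $\Phi_\nu^{-1}r_\zeta\Phi_\nu$ is independent of $\nu$ for large $\nu$, and this defines the action.

The $\Phi_\nu$ converge $z$-adically to $\Phi=(z,f)$ and the $a_\nu$ converge to $a$, where $f,a\in\C[w][[z]]^2$. The series $f$ is invariant, the matrix $\partial_wf$ is invertible, and
\begin{equation}\label{eq:integral}
z\partial_zf+(\partial_wf)\,a=0.
\end{equation}

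\emph{Step 2: a linear equation for $a$.} Suppose that $h$ exists, on a tower $W\times(\C^r,0)$ of minimal length. Then $h$ depends on the last variable. Let $\Lambda$ act on $W'=W\times(\C^r\times\C^r,0)$ by $\lambda(b,v,v')=(\lambda(b,v),P_\lambda(b)v')$, and write
\[ h(b,v+tv')=(z(t),w(t))=\sum_j(z_j,w_j)\,t^j, \]
with coefficients in $\mathcal O_{W'}$. Then $(z_1,w_1)\neq0$. The $z_j$ transform by $\chi$, so they vanish at the base point. The coefficients of $f(z(t),w(t))$ are invariant elements of $\hat{\mathcal O}_{W'}$.

By semisimplicity, the action on $\hat{\mathcal O}_{W'}$ is linear in suitable formal coordinates. The character $\chi$ occurs in the cotangent space, so it extends to the Zariski closure of $\Lambda$ in this representation. It is surjective there, because $\mu$ is infinite. A suitable element of the Lie algebra of the closure therefore gives a derivation $\delta$ of $\hat{\mathcal O}_{W'}$ that kills all invariants and satisfies $\delta z_j=z_j$. Applying $\delta$ to $f(z(t),w(t))$ and comparing with \eqref{eq:integral}, we find
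\[ \delta w(t)=a(z(t),w(t)). \]
Choose $k$ with $2(k+1)>\dim W'$. There is a relation $\sum_{j\leq k}p_j\cdot dw_j=0$ with \emph{convergent} coefficients $p_j\in\mathcal O_{W'}^2$, not all zero. Contracting with $\delta$ gives
\[ \mathcal L(a)=0,\qquad\text{where}\quad\mathcal L(b)=\sum_{j\leq k}p_j\cdot[t^j]\,b(z(t),w(t)). \]
Restrict this identity to a general line through the base point. On it $s=z_0$ is a coordinate, and neither $(p_j)_j$ nor $(z_1,w_1)$ vanishes identically. We can write $z(t)=s\,u(t)$, with $u$ holomorphic in $(s,t)$ and $u(0)=1$. Then $\mathcal L(z^nb)=s^nq_b(n)$, where $q_b$ is a polynomial in $n$ with coefficients in $\C[[s]]$.

\emph{Step 3: $q_{\Phi^*\eta}\neq0$ for some shear $\eta$.} Put $\gamma(t)=f(z(t),w(t))$. We claim that the vectors $u(t)^n\eta(\gamma(t))$, for $n\geq0$ and $\eta$ a shear, span $(\C((s))[t]/t^{k+1})^2$ over $\C((s))$. If $u'(0)\neq0$, the constant shears suffice. Otherwise $z_1=0$, so $\gamma'(0)=(\partial_wf)w_1\neq0$. Then $\ell_v(\gamma'(0))\neq0$ for at least two of the three vectors $v$, and the corresponding shears suffice with $n=0$. Since $\Phi^*\eta=(\partial_wf)^{-1}\eta(f)$ and the $p_j$ are not all zero, the assertion follows.

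\emph{Step 4: the contradiction.} Fix such an $\eta$, and let $c(n)s^e$ be the term of $q_{\Phi^*\eta}$ of lowest order in $s$, so that $c$ is a nonzero polynomial. Take $\nu$ large with $\eta_\nu=\eta$, and put $n=2^\nu>e$. We have
\[ a\equiv a_{\nu-1}+M_\nu z^n\Phi^*\eta\pmod{z^{2n}}. \]
The coefficient of $s^{n+e}$ in $\mathcal L(a)=0$ gives $M_\nu c(n)=-[s^{n+e}]\mathcal L(a_{\nu-1})$. The functions $p_j$, $z(t)$ and $w(t)$ are holomorphic and bounded on a fixed polydisc in $(s,t)$. So Cauchy's estimates bound the right side by $C^n\sup_{|z|,|w|\leq\nu}|a_{\nu-1}|$, with $C$ independent of $\nu$. As $|c(n)|$ is bounded below for large $n$, this contradicts \eqref{eq:growth}.
\end{proof}

\subsection{Detecting the Obstruction}

\begin{lem}\label{lem:invariants}
Let $\Lambda$ act trivially on a complex manifold $A$. The invariant vectors of an equivariant vector bundle $E$ on $A$ form a subbundle $E^\Lambda$, and an equivariant vector bundle torsor on $A$ has invariant sections locally.
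\end{lem}
\begin{proof}
By semisimplicity, an invariant vector in a fibre extends to a formal invariant section. Invariance is a system of linear equations over the Noetherian local ring, so finitely many of the equations suffice. By flatness of completion, there is a convergent solution with the same value. Thus $\dim E_a^\Lambda$ is lower semicontinuous in $a$, and it is clearly upper semicontinuous. For a torsor, apply this to the corresponding extension of $\mathcal O$ by $E$.
\end{proof}

We construct a pro-object $\mathbf P$ of towers. Start from $(\C,0)$ with the action $\chi$. Given a pro-object, take the fibre product over it of the germs of all equivariant vector bundle torsors over its terms, at all fixed points over the base point. Repeat this countably many times and pass to the limit. Over $\mathbf P$, every equivariant vector bundle torsor has an invariant section through any given fixed point of the central fibre. Every term of $\mathbf P$ is submersive over $(\C,0)$.

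For a stack $X$, put $X(\mathbf P)=\varinjlim_WX(W)^{h\Lambda}$, where $W$ runs over the terms of $\mathbf P$ and $X(W)$ is the groupoid of germs of maps. Restriction to the base point sends its objects to maps $\B\Lambda\to X$. Define a sheaf $\Psi(X)$ on complex manifolds as follows. A section over $A$ is a map $x:A\times\B\Lambda\to X$ together with, for each point $a\in A$ separately, an extension $\tilde x_a\in X(\mathbf P)$ of $x_a$. The functor $\Psi$ preserves finite limits.

For a sheaf $B$ on complex manifolds, let $D_0(B)$ be the category of $\C$-invariant sheaves of spectra on manifolds over $B$. This is a pullback formalism for the class of all maps, and it has descent along effective epimorphisms. So $D=D_0\circ\Psi$ is a stable pullback formalism on stacks.

\begin{lem}\label{lem:D}
There is a morphism $H^\hol\to D$, and all Thom spaces are invertible in $D$.
\end{lem}
\begin{proof}
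Fix a section $A\to\Psi(X)$. Each $x_a$ lifts to a member $X'\to X$ of any generating Nisnevich cover. The lift extends to a neighbourhood of $a$, because an automorphism of a Hausdorff \'etale space over $A$ that fixes a point fixes its connected component. The lifts extend uniquely to the $\tilde x_a$, since $X'\to X$ is a local biholomorphism. So $\Psi$ sends Nisnevich covers to effective epimorphisms, and $D$ has Nisnevich descent.

Let $E$ be a vector bundle on $X$, and let $\Gamma_a$ be the space of invariant sections of $\tilde x_a^*E$ over $\mathbf P$. The evaluation $\Gamma_a\to E_a^\Lambda$ is surjective. Choosing a linear splitting for each $a$, we get
\[ \Psi(E)|_A\cong E^\Lambda\times_A\mathcal N,\qquad\Psi(E\setminus0)|_A\cong(E^\Lambda\setminus0)\times_A\mathcal N. \]
Here $\mathcal N$ is the sheaf of arbitrary pointwise choices of elements of the kernels, and it is contracted by scaling. So the Thom space of $E$ becomes that of $E^\Lambda$. This is locally a sphere, because $\C^*\cong\C/\Z$ becomes a circle. Hence it is invertible.

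Finally, let $X'\to X$ be a torsor under $E$. By Lemma \ref{lem:invariants} and the construction of $\mathbf P$, the sheaf $\Psi(X')|_A$ has sections locally on $A$. So it is locally isomorphic to $\Psi(E)|_A$, which is contractible. By the projection formula, $D(X)\to D(X')$ is fully faithful. The universal property of $H^\hol$ gives the morphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Embed $\Lambda$ as a discrete subgroup of $\GL_n$ by $\lambda\mapsto\operatorname{diag}(\lambda,\chi(\lambda),1,\dots,1)$. Then $\det|_\Lambda=\chi$, so $z$ defines a map $y:Y/\Lambda\to\C/\Lambda$ in $\Sm_S$. Put
\[ F=\cofib(y_+)\wedge\cofib(U_+\to S_+). \]
Clearly $j^*F\simeq\pt$. Over $Z$, the map $y$ is the projection $\C^2\times\B\Lambda\to\B\Lambda$, so $i^*F\simeq\pt$.

Let $p:\pt\to\Psi(S)$ be given by $\mathbf P\to(\C,0)$, and consider fibres over $p$. The fibre of $\Psi(U)$ is empty, and the fibre of $\Psi(\C/\Lambda)$ has a point.

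We claim that the fibre of $\Psi(Y/\Lambda)$ is empty. A point of it would be an equivariant map $W\to\GL_n\times^\Lambda Y$ over $\C$, from a term $W$ of $\mathbf P$. Lift it to a germ $(g,h):W\to\GL_n\times Y$, and let $g_0$ be the value of $g$ at the base point. Equivariance says that $g_0^{-1}\lambda g_0\in\Lambda$ and $h(\lambda b)=(g_0^{-1}\lambda g_0)h(b)$. As $\Lambda$ acts on $Y$ through the determinant, $h$ is equivariant. Also $z\circ h=z/\det g$ has nonzero differential. This contradicts Proposition \ref{prp:action}.

So the image of $F$ under $D(S)\xrightarrow{p^*}D_0(\pt)$ has the unit as a retract. The unit is nonzero, since singular cochains form a nonzero $\C$-invariant sheaf. We conclude by Lemma \ref{lem:D}.
\end{proof}

Theorem \ref{thmC} explains why we refined the topology. The following example explains why we allowed submersions that are not representable.

\begin{exa}
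Let $G=(\C^*)^2$ and $G'=\C^*\times1$, and let $\lambda\in S^1$ have infinite order. Over the unit disc $\Delta$, form the family of Lie groups $\mathcal G$ with $\mathcal G_0=G$ and $\mathcal G_s=G/(s,\lambda)^\Z$ for $s\neq0$. Let $i:\B G\to\B\mathcal G$ be the central fibre.

An object of $\Sm_{\B\mathcal G}$ is a submersion $M\to\Delta$ with a fibrewise $G$-action such that $(s,\lambda)$ acts trivially on $M_s$ for $s\neq0$. Hence $M_s^{G'}=M_s^G$ for $s\neq0$. Since $M^{G'}\to\Delta$ is a submersion, the same holds for $s=0$ by continuity. The homotopy types of the $G$-fixed and $G'$-fixed loci define colimit-preserving functors on $H^\hol(\B G)$. The map between them is invertible on the image of $i^*$, but not on the $G$-manifold $G/G'$. So $i^*$ is not essentially surjective, and $i_*$ is not fully faithful for $H^\hol$.
\end{exa}

\appendix
\section{A Discrete Linear Group}\label{S:group}

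We prove Proposition \ref{prp:group} by adapting the fibre product construction of Bass and Lubotzky \cite{BL}. Let $\Gamma$ be a torsion-free cocompact lattice in $\Sp(2,1)\subseteq\Sp_6(\C)$. It is a non-elementary hyperbolic group. By Starkov's theorem \cite{Sta}, $H^1(\Gamma,V)=0$ for every finite dimensional real representation $V$. So all finite dimensional complex representations of $\Gamma$ are semisimple.

We use two results of Petrosyan and Sun \cite[Theorems D and E]{PS}. Let $G_1,G_2$ be finitely generated acylindrically hyperbolic groups without nontrivial finite normal subgroups, such as $\Gamma$ or a free product of two infinite finitely generated groups. Then:
\begin{enumerate}
\item for every countable group $C$, some quotient $P$ of $G_1$ contains $C$ and has $H^3(P,\Z)\cong H^3(G_1,\Z)\oplus H^3(C,\Z)$;
\item some common quotient $Q$ of $G_1$ and $G_2$ has $H^3(Q,\Z)\cong H^3(G_1,\Z)\oplus H^3(G_2,\Z)$.
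\end{enumerate}

\begin{lem}\label{lem:quotient}
There is a normal subgroup $N\subseteq\Gamma$ such that $Q=\Gamma/N$ has no nontrivial finite quotient, and the $2$-primary torsion subgroup $A$ of $N/[\Gamma,N]$ has unbounded exponent.
\end{lem}
\begin{proof}
Higman's group \cite{Hig} is finitely generated and infinite, and has no nontrivial finite quotient. Apply (1) to the free product of two copies of it, with $C=\Z\times\mu$. Then apply (2) to $\Gamma$ and $P*P$. The resulting group $Q$ has no nontrivial finite quotient. The group of $2$-adic integers $\Z_2=H^2(\mu,\Z)$ is a summand of $H^3(C,\Z)$, and hence of
\[ H^3(Q,\Z)\cong\Hom(H_3Q,\Z)\oplus\Ext(H_2Q,\Z). \]
As $\Hom(\Z_2,\Z)=0$, it is a summand of $\Ext(H_2Q,\Z)$.

Suppose that the $2$-primary torsion subgroup $B$ of $H_2Q$ had bounded exponent. Then $\Ext(H_2Q,\Z)$ would be an extension of the bounded group $\Ext(B,\Z)$ by the $2$-divisible group $\Ext(H_2Q/B,\Z)$. It would have no nonzero map to $\Z_2$, a contradiction. We conclude by the exact sequence $H_2\Gamma\to H_2Q\to N/[\Gamma,N]$, in which $H_2\Gamma$ is finitely generated.
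\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:group}]
Let $N'\subseteq N$ be the preimage of $A$, and put
\[ \Lambda=\{(a,b)\in\Gamma\times\Gamma:ab^{-1}\in N'\}\cong N'\rtimes\Gamma. \]
Since $A$ is central in $\Gamma/[\Gamma,N]$, the map $(a,b)\mapsto ab^{-1}$ induces a surjective homomorphism $\Lambda\to A$. An abelian $2$-group of unbounded exponent surjects onto $\mu$. This gives $\chi$.

Let $J$ be the Zariski closure of $\Lambda$ in a finite dimensional representation, and suppose that its unipotent radical $R$ is nontrivial. Let $J_1,J_2$ be the closures of $N'\times1$ and $1\times N'$. These are normal subgroups that commute with each other. Each $J/J_k$ is the closure of an image of $\Gamma$, so it is reductive. Hence $R\subseteq J_1\cap J_2$. So $R$ is a vector group on which $\Lambda$ acts through $Q'=\Gamma/N'$.

The group $Q'$ is a central extension of $Q$. By Malcev's theorem that finitely generated linear groups are residually finite, $Q$ has no nontrivial linear representation. So every linear image of $Q'$ is abelian, and $R$ has a one-dimensional quotient $\epsilon$. A Levi decomposition of $J$ gives an affine action on $\epsilon$ without fixed points, so $H^1(\Lambda,\epsilon)\neq0$. Since $H^1(\Gamma,\epsilon)=0$, there is a nonzero $\Gamma$-equivariant homomorphism $\beta:N'\to\epsilon$.

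If $\epsilon$ is a nontrivial character, then it is nontrivial on the central subgroup $N/N'$ of $Q'$. So $H^2(Q',\epsilon)=0$, and the exact sequence
\[ 0=H^1(\Gamma,\epsilon)\to\Hom_\Gamma(N',\epsilon)\to H^2(Q',\epsilon) \]
gives $\beta=0$. If $\epsilon$ is trivial, then for each $n\in N$ the map $\gamma\mapsto\beta([\gamma,n])$ is a homomorphism $\Gamma\to\C$, so it vanishes. Then $\beta$ factors through the torsion group $A$, and again $\beta=0$. This contradiction shows that $J$ is reductive, so the representation is semisimple.
\end{proof}

\end{document}
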